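\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,geometry,hyperref}
\def\bR{\mathbb R}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cI{\mathcal I}\def\cR{\mathcal R}
\def\g{\mathfrak g}\def\a{\mathfrak a}\def\h{\mathfrak h}\def\n{\mathfrak n}
\def\red{\mathrm{red}}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\fin}{\hfill$\diamond$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Singular homological Courant reduction]{Homological reduction of Courant algebroids without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
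We show that every hamiltonian action on a Courant algebroid, however singular, has a dg Courant--Dorfman algebra whose cohomology recovers the reduced Courant--Dorfman algebra. The model is unique up to stable isomorphism and extends that of Bursztyn and Carvalho for regular actions. We determine exactly which coisotropic reductions have models of the same form, and we exhibit a smooth coisotropic reduction over $S^3$ with no such model, even if the ghosts are twisted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Courant algebroid $E\to M$ can be reduced by a hamiltonian action of a differential graded Lie algebra (dgla) or, more generally, along coisotropic data \cite{BCG,GGGR}. Bursztyn and Carvalho \cite[Thm.~3.6]{BC} used the BFV formalism to attach a dg Courant--Dorfman algebra $(\cR,\cE)$ to each hamiltonian action. They proved that $(H^0_\cR,H^1_\cE)$ is the reduced Courant--Dorfman algebra when the action is regular. For their algebra some hypothesis is needed: it gives the wrong answer for the standard action of $\mathfrak u(2)$ on $TS^3\oplus T^*S^3$ (Example~\ref{ex:u2}).

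The reduction itself makes sense in general. The Courant algebroid is encoded by a graded Poisson algebra $C$, the action defines a coisotropic ideal $\cI\subseteq C$, and the components of degrees $0$ and $1$ of
\[
C_\red=N(\cI)/\cI
\]
form a Courant--Dorfman algebra. This is the counterpart of the algebraic reduction of \'Sniatycki and Weinstein \cite{SW}.

Our main result, Theorem~\ref{thm:main}, removes all regularity assumptions. For every hamiltonian action, of a dgla of any dimension, we enlarge the algebra of \cite{BC} to a nondegenerate dg Courant--Dorfman algebra with
\[
(H^0_\cR,H^1_\cE)\cong\bigl((C_\red)_0,(C_\red)_1\bigr).
\]
All the axioms hold strictly, not merely up to homotopy. The enlargement is unique up to adding contractible variables, and for regular actions nothing needs to be added.

One would like the same statement for every coisotropic reduction. Theorem~\ref{thm:range} shows that this is false and locates the boundary. A model of the same form exists if and only if $\cI$ is generated by functions, sections of $E$ and infinitesimal automorphisms of $E$. For more general, twisted, models we find an obstruction, which is nonzero for a reduction of an exact Courant algebroid over $S^3$. What survives for every ideal is a BFV charge with only two terms, on an algebra with negative weights.

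\begin{small}
\[
\begin{array}{c|c|c}
\text{reduction data}&\text{two-term charge}&\text{dg Courant--Dorfman model}\\ \hline
\text{regular hamiltonian action}&\text{yes, by \cite{BC}}&\text{yes, by \cite{BC}}\\
\text{arbitrary hamiltonian action}&\text{yes}&\text{yes, stably unique}\\
\text{arbitrary coisotropic reduction}&\text{yes}&\text{not in general}
\end{array}
\]
\end{small}

Singular constraints in ordinary Poisson geometry are treated with Tate resolutions \cite{Tate} and ghosts for ghosts \cite{FHST,Kimura,Stasheff,ML}. We follow that method in building the BRST charge $Q$ and computing its cohomology. It does not by itself give a Courant--Dorfman algebra, because the Courant hamiltonian must also be lifted, to an element $\Theta$ with $\{Q,\Theta\}=\{\Theta,\Theta\}=0$. Perturbation theory gives the last identity only up to homotopy. Accordingly, the charges of Bonechi, Cabrera and Zabzine \cite{BCZ} for regular graded constraints have further terms of negative ghost number; see \cite{Carvalho} for the resulting homotopy structures in the Poisson case.

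We proceed in the opposite order. We fix $\Theta$ first, adjoin the new variables in pairs $(b,\{\Theta,b\})$, and solve for $Q$ among the $\Theta$-closed elements. Every obstruction, which has weight $2$, then has a $\Theta$-primitive of weight $1$. So it is enough to resolve in weights $0$ and $1$, and this keeps all weights non-negative. A doubling of constraints is used to obtain two anticommuting charges in BRST--anti-BRST theory \cite{GH}. Stable equivalence, and the strategy for proving it, are due to Felder and Kazhdan \cite{FK} and were carried over to the hamiltonian setting by M\"uller-Lennert \cite{ML}.

\smallskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:models} defines models and states the two theorems. Section~\ref{sec:res} introduces paired resolutions. Section~\ref{sec:charge} constructs the charge and proves Theorem~\ref{thm:main}, and Section~\ref{sec:ex} gives examples. Section~\ref{sec:coiso} proves Theorem~\ref{thm:range}.

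\section{Reduction ideals and their models}\label{sec:models}

The ground field is $\bR$.

\subsection{Reduction ideals}
By \cite{Roytenberg}, a Courant algebroid $(E\to M,\SP{\cdot,\cdot},\rho,[\![\cdot,\cdot]\!])$ is encoded by a graded commutative algebra $C=\oplus_{i\ge0}C_i$ with a Poisson bracket of degree $-2$, together with $\theta\in C_3$ satisfying $\{\theta,\theta\}=0$. Here $C_0=C^\infty(M)$, $C_1=\Gamma(E)$, and $C_2$ consists of the metric derivations of $E$. With $\partial=\{\theta,\cdot\}$,
\begin{equation}\label{eq:derived}
\SP{e,e'}=\{e,e'\},\qquad \rho(e)f=\SP{e,\partial f},\qquad [\![e,e']\!]=\{\partial e,e'\}.
\end{equation}
The $\partial$-closed elements of $C_2$ are the infinitesimal automorphisms of the Courant algebroid.

A \emph{reduction ideal} is a homogeneous ideal $\cI\subseteq C$ with $\{\cI,\cI\}\subseteq\cI$ and $\partial\cI\subseteq\cI$. Let $N(\cI)=\{a\in C:\{a,\cI\}\subseteq\cI\}$ and $C_\red=N(\cI)/\cI$. The bracket and $\theta$ descend to $C_\red$, and the formulas \eqref{eq:derived} make $((C_\red)_0,(C_\red)_1)$ a Courant--Dorfman algebra \cite[\S4.1]{BC}.

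A \emph{hamiltonian action} is a morphism of dglas $J:L\to C$, where $L=L_0\oplus L_1\oplus L_2=\h\oplus\a\oplus\g$ has a bracket of degree $-2$ and a differential $\delta$ of degree $1$. We allow $L$ to be infinite-dimensional. The components of $J$ are denoted by $\mu^*,\varrho,\varphi$. The image of $J$ generates a reduction ideal $\cI$, and
\[
(C_\red)_0=(C^\infty(M)/\cI_0)^\g,\qquad
(C_\red)_1=\{e\in\Gamma(E):\SP{\varrho(\a),e}\subseteq\cI_0,\ \varphi(\g)e\subseteq\cI_1\}/\cI_1 .
\]
For $\dim L<\infty$, the regularity conditions of \cite{BC} are:
\begin{itemize}
\item[(r1)] $0$ is a regular value of $\mu:M\to\h^*$;
\item[(r2)] $\varrho|_x:\a\to E_x$ is injective for $x\in\mu^{-1}(0)$.
\end{itemize}
If they hold, and the $\g$-action on $E|_{\mu^{-1}(0)}$ integrates to an action of a connected group that is free and proper on $\mu^{-1}(0)$, then the pair above is $(C^\infty(M_\red),\Gamma(E_\red))$ \cite[\S5.3]{BC}.

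\subsection{Ghosts}
Let $V$ be a vector space with a basis of \emph{antighosts} $b_\alpha$. Each has a \emph{weight} $i_\alpha\ge0$ and a \emph{level} $n_\alpha\ge1$, and its degree is $i_\alpha-n_\alpha$. The dual \emph{ghost} $c^\alpha$ has weight $2-i_\alpha$ and degree $2-i_\alpha+n_\alpha$. Elements of $C_i$ have weight $i$, degree $i$ and level $0$. Signs are governed by the degree $|\cdot|$.

Put $T=C\otimes S(V)$. Let $\cA^{i,k}$ be the space of formal sums
\[
a=\sum_P t_P\,c^P,\qquad t_P\in T,
\]
over the monomials $c^P$ in the ghosts, in which every term has weight $i$ and degree $k$. Set $\cA=\cA(V)=\oplus_{i,k}\cA^{i,k}$. The \emph{order} of a term $tc^P$ is the number of factors of $c^P$, its \emph{height} is the sum of their $n_\alpha$, and its \emph{level} is that of $t$. The \emph{ghost number} is
\[
k-i=\text{height}-\text{level}.
\]
We write $\epsilon:\cA\to C$ for the map that sets all ghosts and antighosts to zero.

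Extend the bracket of $C$ by $\{c^\alpha,b_\alpha\}=1$, all other brackets with a ghost or antighost being zero. Each coefficient of $\{a,a'\}$ is a finite sum, because each $t_P$ involves finitely many antighosts. Give $T$ the discrete topology and $\cA$ that of coefficientwise convergence. The product and bracket are separately continuous and finite sums are dense, so $\cA$ is a Poisson algebra with bracket of bidegree $(-2,-2)$. It does not depend on the basis, since its elements are families of graded symmetric multilinear maps from $V$ to $T$.

Up to sign, $\{\cdot,b_\alpha\}$ is the derivative in $c^\alpha$. Hence an element with no term of order $0$ is determined by its brackets with the antighosts. For a homogeneous $C$-linear derivation $\xi$ of $T$, put
\[
\widehat\xi=\sum_\alpha\xi(b_\alpha)c^\alpha,\qquad\text{so that}\quad\{\widehat\xi,b_\alpha\}=\xi(b_\alpha).
\]
Any $Q\in\cA^{2,3}$ has ghost number $1$, so it has no term of order $0$. Its part of order $1$ is $\widehat\kappa$, for a derivation $\kappa$ that preserves weight and lowers level by $1$.

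Suppose that $V$ has a differential $\partial_V$ raising weight by $1$ and preserving level. Then
\begin{equation}\label{eq:Theta}
\Theta=\theta+\widehat{\partial_V}\in\cA^{3,3}
\end{equation}
satisfies $\{\Theta,\Theta\}=0$. The derivation $\{\Theta,\cdot\}$ extends both $\partial$ and $\partial_V$, and we denote it by $\partial$. It preserves order, height and level. Taking brackets with antighosts shows that $\partial\widehat\xi=0$ if and only if the graded commutator $[\partial,\xi]$ vanishes on $T$.

\begin{definition}\label{def:model}
A \emph{BFV system} for a reduction ideal $\cI$ consists of a space $V$ and elements $Q\in\cA^{2,3}$, $\Theta\in\cA^{3,3}$ such that
\[
\{Q+\Theta,Q+\Theta\}=0,\qquad\epsilon(\Theta)=\theta,
\]
and the elements $\kappa(b_\alpha)$ with $n_\alpha=1$ generate $\cI$. It is \emph{untwisted} if $\Theta$ has the form \eqref{eq:Theta}. It is \emph{non-negative} if all $i_\alpha\le2$, that is, if $\cA$ has no negative weights.\fin
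\end{definition}

We use the following result \cite[Thm.~4.3 and Prop.~2.7]{BC}. Let $\cA$ be a bigraded Poisson algebra of bidegree $(-2,-2)$ with non-negative weights, and let $Q\in\cA^{2,3}$, $\Theta\in\cA^{3,3}$ satisfy $\{Q+\Theta,Q+\Theta\}=0$. Then $\cR=\cA^{0,\bullet}$ and $\cE=\cA^{1,\bullet}$ form a dg Courant--Dorfman algebra of degree $-1$. Its differential, pairing, derivation and bracket are
\[
d=\{Q,\cdot\},\qquad\{e_1,e_2\},\qquad\{\Theta,r\},\qquad-(-1)^{|e_1|}\{\{\Theta,e_1\},e_2\},
\]
and these induce a Courant--Dorfman structure on $(H^0_\cR,H^1_\cE)$.

A \emph{model} for $\cI$ is a non-negative BFV system for which $\epsilon$ induces an isomorphism of Courant--Dorfman algebras
\begin{equation}\label{eq:iso}
(H^0_\cR,H^1_\cE)\cong\bigl((C_\red)_0,(C_\red)_1\bigr).
\end{equation}
We call it \emph{nondegenerate} if the pairing identifies $\cE$ with the graded module of continuous $\cR$-linear maps $\cE\to\cR$. When there are finitely many antighosts of weight $1$, the module $\cE$ is finitely generated and projective. Continuity is then automatic, and this is the notion used in \cite{BC}.

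\subsection{Homological reduction: main results}
The \emph{BFV extensions} of an action, and their \emph{stable isomorphisms}, are defined in \S\ref{subsec:exist} and \S\ref{subsec:unique}. An extension is an untwisted system obtained by adjoining variables of level at least $2$ to the BFV algebra of \cite{BC}.

\begin{theorem}\label{thm:main}
Let $J:L\to C$ be any hamiltonian action on a Courant algebroid.
\begin{itemize}
\item[(a)] The action has a BFV extension, and every BFV extension is a nondegenerate model. Thus \eqref{eq:iso} holds. Moreover, $H^k_\cR=0$ and $H^{k+1}_\cE=0$ for $k<0$.
\item[(b)] Any two BFV extensions are stably isomorphic. In particular, the whole cohomology $(H^\bullet_\cR,H^\bullet_\cE)$, with its operations, depends up to isomorphism only on the action.
\item[(c)] Suppose that $\dim L<\infty$, that {\rm(r1)} holds, and that {\rm(r2)} holds on a dense subset of $\mu^{-1}(0)$. Then no variables need be adjoined, and $(\cR,\cE)$ can be taken to be the algebra of \cite[Thm.~3.6]{BC}.
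\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:range}\
\begin{itemize}
\item[(a)] A reduction ideal $\cI$ has an untwisted model if and only if it is generated by $\cI_0$, $\cI_1$ and $\cI_2\cap\ker\partial$.
\item[(b)] There is a smooth coisotropic reduction of an exact Courant algebroid over $S^3$ whose ideal has no non-negative BFV system, twisted or not.
\item[(c)] Every reduction ideal has an untwisted BFV system, possibly with negative weights, such that $\epsilon$ identifies its cohomology in ghost number $0$ with the whole graded Poisson algebra $C_\red$, and $[\Theta]$ with the class of $\theta$.
\end{itemize}
\end{theorem}

\section{Paired resolutions}\label{sec:res}

\subsection{The height filtration}
Let $\cF^q\subseteq\cA$ consist of the sums whose terms have height at least $q$. Let $\cG^q\subseteq\cF^q$ consist of those whose terms also have order at least $2$. We let $\kappa$ act on $\cA$ by $\kappa(tc^P)=\kappa(t)c^P$.

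\begin{lemma}\label{lem:filt}\
\begin{itemize}
\item[(i)] If $a$ has ghost number $g$, then $\{a,\cF^q\}\subseteq\cF^{q+\min(g,0)}$.
\item[(ii)] $\{\cG^q,\cG^q\}\subseteq\cG^{q+1}$.
\item[(iii)] Let $X\in\cA^{2,3}$ have order-one part $\widehat\kappa$. Then $\{X,y\}-\kappa y$ lies in $\cF^{q+1}$ for $y\in\cF^q$, and in $\cG^{q+1}$ for $y\in\cG^q$.
\end{itemize}
\end{lemma}

\begin{proof}
The bracket of two terms $x,y$ has three kinds of contributions. The bracket of $C$ adds their heights. Contracting a ghost of $x$ with an antighost of $y$ gives height at least that of $y$, with equality only if $x$ has order $1$. Contracting an antighost of $x$ with a ghost of $y$ gives height at least
\[
\mathrm{height}(y)+\mathrm{height}(x)-\mathrm{level}(x),
\]
which is the height of $y$ plus the ghost number of $x$. In each case the orders add, with a loss of at most $1$. This gives (i). It gives (iii) because the contractions of the ghosts of $\widehat\kappa$ with $y$ sum to $\kappa y$. For (ii), apply the second case to both $(x,y)$ and $(y,x)$.
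\end{proof}

By (i), $\epsilon$ is a morphism of Poisson algebras on the elements of ghost number $0$. By (iii), if $\{Q,Q\}=0$ then $\kappa$ is the differential induced by $\{Q,\cdot\}$ on $T=\cA/\cF^1$.

\subsection{The charge of an action}
Given $J:L\to C$, let $V_L=\{b_x:x\in L\}$ be a copy of $L$, where $b_x$ has weight $|x|$ and level $1$. Set $\partial b_x=-b_{\delta x}$. Define $Q_L=Q'+Q''$, with $Q'$ of order $1$ and $Q''$ of order $2$, by
\begin{equation}\label{eq:QL}
\{Q',b_x\}=Jx,\qquad\{\{Q'',b_x\},b_y\}=(-1)^{|x|}b_{[x,y]}.
\end{equation}
The last expression is graded symmetric in $b_x,b_y$, so $Q''$ exists. For $\dim L<\infty$, the triple $(\cA(V_L),Q_L,\Theta)$ is the extended BFV algebra of \cite[\S6]{BC}, and the next lemma is proved there.

\begin{lemma}\label{lem:QL}
$\{Q_L,Q_L\}=0$ and $\partial Q_L=0$.
\end{lemma}

\begin{proof}
Put $m_x=\{Q'',b_x\}$. By the Jacobi identity of $L$, the order-one elements $\{m_x,m_y\}$ and $m_{[x,y]}$ have the same bracket with every $b_z$, so they are equal. Therefore $j_x=\{Q_L,b_x\}=Jx+m_x$ satisfies
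\[
\{j_x,j_y\}=j_{[x,y]},\qquad\{j_x,b_y\}=(-1)^{|x|}b_{[x,y]}.
\]
Apply $\{Q_L,\cdot\}$ to the second identity and use the first. This gives $\{\{R,b_x\},b_y\}=0$ for $R=\frac12\{Q_L,Q_L\}$. All terms of $R$ have order at least $2$, so $R=0$.

Next, $\{\partial Q',b_x\}=\partial Jx-J\delta x=0$. Applying $\partial$ to the second identity in \eqref{eq:QL} gives
\[
\{\{\partial Q'',b_x\},b_y\}=(-1)^{|x|}b_w,\qquad w=[\delta x,y]+(-1)^{|x|}[x,\delta y]-\delta[x,y]=0.
\]
Hence $\partial Q'=\partial Q''=0$.
\end{proof}

\subsection{Adjoining pairs}
We consider complexes
\[
V=V_L\oplus B\oplus\partial B,
\]
where $\partial B$ is a copy of $B$ with weights raised by $1$, and $\partial_V:B\to\partial B$ is the tautological isomorphism. From here to the end of Section~\ref{sec:ex}, $\Theta$ is given by \eqref{eq:Theta}.

\begin{definition}
A \emph{paired resolution} of $\cI$ is such a complex with a $C$-linear derivation $\kappa$ of $T$, preserving weight and lowering level by $1$, such that
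\[
\kappa^2=0,\qquad\kappa\partial+\partial\kappa=0,\qquad\kappa b_x=Jx,\qquad H_0(T,\kappa)=C/\cI,
\]
and which is of one of the following two types.
\begin{itemize}
\item \emph{Short}: $\cI$ is the ideal of $J$, the space $B$ has weights in $\{0,1\}$ and levels at least $2$, and $H_n(T,\kappa)$ vanishes in weights $0$ and $1$ for all levels $n>0$.
\item \emph{Full}: $L=0$, and $H_n(T,\kappa)=0$ for all $n>0$.\fin
\end{itemize}
\end{definition}

We call the weights $0,1$ \emph{relevant} in the short case, and all weights relevant in the full case. In a short resolution $V$ has weights at most $2$.

\begin{lemma}\label{lem:tate}
Every hamiltonian action has a short resolution, and every reduction ideal has a full one.
\end{lemma}

\begin{proof}
For a homogeneous $z\in T$ of level $n$ with $\kappa z=0$, adjoin a pair $b,\partial b$ of level $n+1$, with $b$ of the same weight as $z$, and set
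\[
\kappa b=z,\qquad\kappa(\partial b)=-\partial z.
\]
Since $\kappa\partial z=0$ and $\partial^2z=0$, the identities $\kappa^2=0$ and $\kappa\partial+\partial\kappa=0$ persist.

In the short case, start from $V_L$. In the full case, start by adjoining a pair for each element of a homogeneous generating set of $\cI$. Then $H_0=C/\cI$, because $\partial\cI\subseteq\cI$. For $n=1,2,\dots$ in turn, adjoin pairs for cycles whose classes generate $H_n$ over $C_0$ in the relevant weights. This kills $H_n$ in those weights and leaves $H_k$ unchanged for $k<n$.
\end{proof}

Fix a paired resolution. Call the ghosts dual to $B\oplus\partial B$ \emph{new}, and let $\n\subseteq\cA$ consist of the sums in which every term contains a new ghost. A bracket removes at most one ghost, and $Q_L$ contains no antighost from $B\oplus\partial B$. Hence
\begin{equation}\label{eq:n}
\{\n,\n\}\subseteq\n,\qquad\{Q_L,\n\}\subseteq\n.
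\end{equation}
An element of $\cA$ of a single weight, height and level is a \emph{cycle} if either its level is positive and it is killed by $\kappa$, or its level is $0$ and its coefficients lie in $\cI$.

Part (b) of the next lemma is the key step. It applies in weight $2$, where a short resolution need not be exact.

\begin{lemma}\label{lem:key}\
\begin{itemize}
\item[(a)] A cycle of relevant weight equals $\kappa u$, for some $u$ involving the same ghost monomials.
\item[(b)] Let $R\in\n\cap\cG^q$ be a cycle of weight $2$ and height $q$ with $\partial R=0$. Then $R=\kappa Y$, for some $Y\in\n\cap\cG^q$ of weight $2$ and height $q$ with $\partial Y=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Solve the equation one coefficient at a time. In the short case the ghosts have non-negative weights, so the coefficients have weight at most $1$.

(b) Let $c,\bar c$ be the ghosts dual to a pair $b,\partial b$. Then $\partial c=0$ and $\partial\bar c=\pm c$. Let $h$ be the continuous odd derivation of $\cA$ with $hc=\pm\bar c$ for each pair, with the same sign, which vanishes on $T$ and on all other ghosts. Then $\nu=\partial h+h\partial$ counts the new ghosts in a term. It commutes with $\partial$ and is invertible on $\n$.

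Put $W=h\nu^{-1}R$, so that $\partial W=R$. The operators $h$ and $\nu$ act only on the ghosts. They preserve order, height and the number of new ghosts, and $h$ lowers weight by $1$. So $W\in\n\cap\cG^q$ is a cycle of weight $1$. By (a), $W=\kappa u$ with $u\in\n\cap\cG^q$. Take $Y=-\partial u$. Then $\partial Y=0$ and $\kappa Y=\partial\kappa u=R$.
\end{proof}

\section{The BRST charge and its cohomology}\label{sec:charge}

\subsection{Existence}\label{subsec:exist}

\begin{proposition}\label{prop:exist}
For every paired resolution there is $Q\in\cA^{2,3}$, with order-one part $\widehat\kappa$, such that
\[
Q-Q_L\in\n,\qquad\partial Q=0,\qquad\{Q,Q\}=0.
\]
\end{proposition}

\begin{proof}
Start with $X=\widehat\kappa+Q''$. Then $X-Q_L\in\n$, and $\partial X=0$ by Lemma~\ref{lem:QL} and $[\partial,\kappa]=0$. Put $R=\frac12\{X,X\}$. We have $\{R,b_\alpha\}\equiv\kappa^2b_\alpha=0$ modulo $\cF^1$, so $R\in\cG^2$.

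Suppose that $X$ has order-one part $\widehat\kappa$, that $X-Q_L\in\n$ and $\partial X=0$, and that $R\in\cG^q$ for some $q\ge2$. Then $\partial R=0$, and $R\in\n$ by \eqref{eq:n} and Lemma~\ref{lem:QL}. We claim that the part $R_q$ of height $q$, which has level $q-2$, is a cycle.

For $q>2$ this follows from $\{X,R\}=0$ and Lemma~\ref{lem:filt}(iii). For $q=2$, note that the terms of $X$ of level $0$ have height $1$, so their coefficients lie in $\cI$. A term of level $0$ in $\{X,X\}$ comes from the $C$-bracket of two such terms, or from contracting the ghost of one such term. Its coefficient therefore lies in $\{\cI,\cI\}+\cI=\cI$.

Lemma~\ref{lem:key}(b) gives a $\partial$-closed $Y\in\n\cap\cG^q\cap\cA^{2,3}$ with $\kappa Y=-R_q$. By Lemma~\ref{lem:filt}(ii) and (iii),
\[
\tfrac12\{X+Y,X+Y\}\equiv R+\kappa Y\equiv0\pmod{\cG^{q+1}}.
\]
Replace $X$ by $X+Y$ and iterate. The corrections have increasing heights, so they sum to an element $Q$. By Lemma~\ref{lem:filt}(i), $\{Q,Q\}\in\cF^q$ for every $q$.
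\end{proof}

The triple $(V,Q,\Theta)$ is an untwisted BFV system. A \emph{BFV extension} of a hamiltonian action is a short resolution together with an element $Q$ as in Proposition~\ref{prop:exist}.

\subsection{Cohomology}

\begin{proposition}\label{prop:coh}
Let $Q$ be as in Proposition~\ref{prop:exist}. In every relevant weight $i$, the cohomology of $d=\{Q,\cdot\}$ vanishes in negative ghost number, and in ghost number $0$ the map $\epsilon$ identifies it with $(C_\red)_i$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:filt}(iii) and Lemma~\ref{lem:key}(a) throughout. Let $a\in\cF^q$ be a cocycle of ghost number $g\le0$, with $q-g>0$. Its part of height $q$ has positive level and is killed by $\kappa$, so it equals $\kappa u_q$. Then $a-du_q\in\cF^{q+1}$. Iterating shows that $a$ is exact. This settles the case $g<0$, and shows that a cocycle of ghost number $0$ with $\epsilon a=0$ is exact.

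Now let $a=a_0+a_1+\cdots$ have ghost number $0$, where $a_q$ has height $q$ and $a_0=\epsilon a$. The part of $da$ of height $1$ is
\begin{equation}\label{eq:h1}
\sum_{n_\alpha=1}\pm\{\kappa b_\alpha,a_0\}c^\alpha+\kappa a_1 .
\end{equation}
If $da=0$, it follows that $a_0\in N(\cI)$. If $a=du$, then $a_0\in\cI$. Conversely, if $a$ is a cocycle with $a_0\in\cI$, write $a_0=\kappa u$ with $u\in T$. Then $\epsilon(a-du)=0$, so $a$ is exact. Thus $\epsilon$ induces an injection into $(C_\red)_i$.

Given $a_0\in N(\cI)$ of weight $i$, the first sum in \eqref{eq:h1} is a cycle, so we can choose $a_1$ making \eqref{eq:h1} vanish. Suppose that $d(a_0+\dots+a_{q-1})\in\cF^q$ with $q\ge2$. Its part of height $q$ has level $q-1>0$ and is killed by $\kappa$, since $d^2=0$. Write that part as $-\kappa a_q$ and continue. The sum $\sum a_q$ is a cocycle lifting $a_0$.
\end{proof}

\subsection{Uniqueness}\label{subsec:unique}
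Let $U$ be a space with weights in $\{0,1\}$ and levels at least $2$, and let $sU$ be a copy with levels raised by $1$. To \emph{stabilize} a BFV extension by $U$, add $U\oplus sU$ to $B$, put
\[
\kappa u=\kappa\partial u=0,\qquad\kappa(su)=u,\qquad\kappa(\partial su)=-\partial u,
\]
and add the corresponding terms of $\widehat\kappa$ to $Q$. The result is again a BFV extension, and the inclusion of the old algebra preserves the product, the bracket, $d$ and $\partial$.

This inclusion is a quasi-isomorphism. Indeed, $d$ matches the added ghosts and antighosts in pairs, and the derivation reversing this matching has a commutator with $d$ that counts the added variables. The same argument applies to $T$.

Two extensions are \emph{stably isomorphic} if they have stabilizations related by an isomorphism of bigraded Poisson algebras that matches the elements $Q$ and the elements $\Theta$.

\begin{proposition}\label{prop:unique}
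Any two BFV extensions of a hamiltonian action are stably isomorphic.
\end{proposition}

\begin{proof}
We use automorphisms $\exp\{H,\cdot\}$, for $\partial$-closed $H\in\n\cap\cA^{2,2}$ such that the series converges for the height filtration. They fix $\Theta$, preserve the filtration and, by \eqref{eq:n}, take BFV extensions to BFV extensions. If $H\in\cF^q$, Lemma~\ref{lem:filt}(i) shows that $\exp\{H,\cdot\}$ is the identity modulo $\cF^{q-|g|}$ in ghost number $g$. So an infinite composition of such maps with $q\to\infty$ converges to an automorphism of the same kind.

\smallskip\noindent\emph{Step 1: a common set of variables.}
Denote the extensions by $(B_j,\kappa_j,Q_j)$, $j=1,2$, and indicate levels by a second index. Define $U_{1,1}=U_{2,1}=0$ and
\[
U_{1,n}=B_{2,n}\oplus sU_{2,n-1},\qquad U_{2,n}=B_{1,n}\oplus sU_{1,n-1}\qquad(n\ge2).
\]
Stabilize the $j$-th extension by $U_j$. Both then have $B=U_1\oplus U_2$, hence the same $\cA$ and $\Theta$, and $\kappa_j$ vanishes on $U_j$.

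\smallskip\noindent\emph{Step 2: matching the differentials $\kappa_j$.}
Suppose that $\kappa_1=\kappa_2$ on the generators of level less than $n$, and that $\kappa_j$ vanishes on $U_{j,m}$ for $m\ge n$. This holds for $n=2$.

For a basis element $u$ of $U_{1,n}$, the element $\kappa_2u$ has level $n-1>0$ and weight at most $1$, and it is killed by $\kappa_1$. Thus $\kappa_2u=\kappa_1t_u$ with $t_u\in T$ of level $n$. A term of $t_u$ involving $U'=U_{1,n}\oplus\partial U_{1,n}$ lies in $C\otimes U'$ and is killed by $\kappa_1$, so we discard all such terms. Define a $C$-linear derivation $\xi$ by $\xi u=t_u$ and $\xi\partial u=\partial t_u$, and by zero on the other generators. It commutes with $\partial$, so $\widehat\xi\in\n\cap\cF^n\cap\cA^{2,2}$ is $\partial$-closed.

The operator $\{\widehat\xi,\cdot\}$ raises by $1$ the number of ghosts minus the number of antighosts belonging to $U'$. This quantity is bounded on terms of fixed ghost number and bounded height, so the exponential converges. Replacing $Q_1$ by $\exp\{-\widehat\xi,\cdot\}Q_1$ replaces $\kappa_1$ by $e^{-\xi}\kappa_1e^{\xi}$. The latter equals $\kappa_2$ on $U_{1,n}$, is unchanged on $U_{2,n}$ and on lower levels, and still vanishes on $U_{1,m}$ for $m>n$.

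Modify $Q_2$ in the same way, using $U_{2,n}$. The inductive hypothesis then holds for $n+1$. In the limit, $\kappa_1=\kappa_2=\kappa$.

\smallskip\noindent\emph{Step 3: matching the charges.}
Now $Y=Q_2-Q_1$ lies in $\n\cap\cG^2$ and is $\partial$-closed. Suppose that $Y\in\cG^q$, with part $Y_q$ of height $q$. From $\{Q_1+Q_2,Y\}=0$ and Lemma~\ref{lem:filt}(iii) we get $\kappa Y_q=0$. The level of $Y_q$ is $q-1>0$, so Lemma~\ref{lem:key}(b) gives $Y_q=\kappa H$, with $H\in\n\cap\cG^q\cap\cA^{2,2}$ and $\partial H=0$.

Since $\{H,\cdot\}$ raises order, its exponential converges. By Lemma~\ref{lem:filt},
\[
\exp\{H,\cdot\}Q_2\equiv Q_2-\kappa H\equiv Q_1\pmod{\cG^{q+1}}.
\]
Iterating over $q$ takes $Q_2$ to $Q_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(a) A BFV extension exists by Lemma~\ref{lem:tate} and Proposition~\ref{prop:exist}, and it is non-negative. Proposition~\ref{prop:coh} gives the vanishing statement and the bijections \eqref{eq:iso}. These respect all operations, because $\epsilon$ is a Poisson morphism in ghost number $0$ and $\epsilon\Theta=\theta$.

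It remains to prove nondegeneracy. An element of $\cE$ has a unique expression
\[
e+\sum_{i_\alpha=1}r^\alpha b_\alpha+\sum_{i_\alpha=1}r_\alpha c^\alpha,\qquad e\in\cR\otimes_{C_0}\Gamma(E),\quad r^\alpha,r_\alpha\in\cR.
\]
Apart from degrees, the only condition is that $r^\alpha\to0$, meaning that each ghost monomial occurs in finitely many $r^\alpha$. Pairing with $\Gamma(E)$, $c^\alpha$ and $b_\alpha$ recovers $e$, $r^\alpha$ and $r_\alpha$, up to sign. A continuous homogeneous $\cR$-linear map $\lambda:\cE\to\cR$ is determined by its values on these generators. Moreover $\lambda(c^\alpha)\to0$, since $c^\alpha\to0$. Hence $\lambda$ is the pairing with a unique element of $\cE$.

(b) This is Proposition~\ref{prop:unique}.

(c) We check that $B=0$ gives a short resolution; then $Q=Q_L$. Put $Z=\mu^{-1}(0)$ and let $T^i$ be the part of $T$ of weight $i$. By (r1), the Koszul complex $T^0=C^\infty(M)\otimes\wedge\h$ resolves $C^\infty(Z)$. In weight $1$ there is an exact sequence of complexes
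\[
0\to T^0\otimes_{C_0}\Gamma(E)\to T^1\to T^0\otimes\a\to0 .
\]
So $H_n(T^1)=0$ for $n\ge2$, and $H_1(T^1)$ is the kernel of $\varrho:C^\infty(Z)\otimes\a\to\Gamma(E|_Z)$. This kernel is zero when (r2) holds on a dense set.\qed

\section{Examples}\label{sec:ex}

\begin{example}[The new variables are needed]\label{ex:u2}
Let $M=S^3\subset\mathbb C^2$ and let $E=TM\oplus T^*M$ be standard. Take $\h=0$, $\a=\g=\mathfrak u(2)$ and $\delta=\mathrm{id}$, with $\varrho(u)$ the generating vector field of $u$ and $\varphi(u)$ its Lie derivative. The action is transitive, so $\cI_1=\mathfrak X(M)$ and $(C_\red)_1=0$.

The stabilizer of $x$ is spanned by $z(x)=\sqrt{-1}\,(1-xx^*)$. In the algebra of \cite{BC}, the element $z\in\cE^0=C^\infty(M)\otimes\a$ is invariant and satisfies $\varrho(z)=0$, so it is a cocycle. The character $\chi=-\sqrt{-1}\,\mathrm{tr}\in\g^*\subset\cR^1$ is also a cocycle. Suppose that $\chi z=dy$. The component in $\Gamma(E)$ gives $\varrho(y)=0$, so $y=fz$ with $f\in C^\infty(M)$. Then $\varrho(u)f=\chi(u)$ for all $u\in\g$, which fails at a maximum of $f$. Hence $H^1_\cE\ne0$ for that algebra.

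Adjoin a single pair $b,\partial b$ of level $2$, with $\kappa b=z$. This is a short resolution, because
\[
0\to C^\infty(M)\,b\to C^\infty(M)\otimes\a\to\Gamma(E)
\]
is exact. The resulting model has finite rank and $H^1_\cE=0$.\fin
\end{example}

\begin{example}[Functions on a singular level set]
Let $\dim L<\infty$ and let $I_Z$ be the ideal of all functions vanishing on $Z=\mu^{-1}(0)$. The flows of $\g$ preserve $Z$, so $I_Z$ is $\g$-invariant. For $v\in\a$ and $f,g\in I_Z$ we have $\{\varrho v,\partial f\}=\{\varphi(\delta v),f\}$ and $\{\partial f,\partial g\}=0$. It follows that
\[
I_Z\oplus\bigl(\varrho(\a)+\partial I_Z\bigr)\oplus\varphi(\g)
\]
is a sub-dgla of $C$. Applied to it, Theorem~\ref{thm:main} gives a model whose $H^0_\cR$ is the algebra of invariant functions on $Z$ that extend smoothly to $M$.\fin
\end{example}

\begin{remark}[Finiteness]
Let $\dim L<\infty$. Then $B$ can be chosen finite-dimensional in each level if and only if $(C/\cI)_0$ and $(C/\cI)_1$ have resolutions by finitely generated projective $C_0$-modules. Indeed, for such a $B$, the complexes $T^0$ and $T^1$ are resolutions of this kind. Conversely, Schanuel's lemma shows that the cycles are finitely generated at each step of Lemma~\ref{lem:tate}. The condition holds when $M=\bR^m$, $E$ is trivial, and $\mu,\varrho$ are polynomial, because $C^\infty(\bR^m)$ is flat over the polynomial ring \cite[Ch.~VI]{Malgrange}.\fin
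\end{remark}

\section{Coisotropic reduction}\label{sec:coiso}

\subsection{An obstruction}
In this subsection $\Theta$ is arbitrary.

\begin{proposition}\label{prop:obstr}
If $\cI$ has a non-negative BFV system, then
\begin{equation}\label{eq:obstr}
\SP{\{\phi,\partial f\},\partial g}\in\cI_0+\rho(\cI_1)f+\rho(\cI_1)g
\end{equation}
for all $\phi\in\cI_2$ and $f,g\in C^\infty(M)$.
\end{proposition}

\begin{proof}
Put $D=\{\Theta,\cdot\}$ and $d=\{Q,\cdot\}$. For $r$ of weight $0$, the element $\{g,Dr\}$ has weight $-1$ and so vanishes. Applying $D$ gives $\{Dg,Dr\}=0$. Taking $r=\{Q,f\}$ and using $Dd=-dD$, we obtain
\begin{equation}\label{eq:zero}
\{dDf,Dg\}=0.
\end{equation}

We expand this modulo $\cF^2$, with indices ranging over level $1$. Since $Df$ has ghost number $0$ and $\epsilon Df=\partial f$,
\[
Df\equiv\partial f+\sum m^\alpha_\beta(f)\,b_\alpha c^\beta,\qquad m^\alpha_\beta(f)\in C_{i_\beta-i_\alpha-1},
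\]
and likewise for $g$. By Lemma~\ref{lem:filt}(iii) and \eqref{eq:h1},
\[
dDf\equiv\sum y_\beta c^\beta,\qquad y_\beta\in\pm\{\kappa b_\beta,\partial f\}+\cI_{i_\beta-1}.
\]
By Lemma~\ref{lem:filt}(i), the omitted terms contribute to \eqref{eq:zero} only in $\cF^2$. The coefficient of $c^\beta$ in \eqref{eq:zero} therefore gives
\[
\{y_\beta,\partial g\}=\sum_\alpha\pm\,y_\alpha\,m^\alpha_\beta(g),
\]
where the sum is finite.

Take $i_\beta=2$. By weight, $y_\alpha=0$ if $i_\alpha=0$, and $m^\alpha_\beta(g)=0$ if $i_\alpha=2$. If $i_\alpha=1$, then $y_\alpha\in\rho(\cI_1)f+\cI_0$. As $\SP{\cI_1,\partial g}=\rho(\cI_1)g$, this proves \eqref{eq:obstr} for $\phi=\kappa b_\beta$.

These elements generate $\cI_2$ over $C_0$ modulo $C_1\cI_1+C_2\cI_0$. The left side of \eqref{eq:obstr} is $C_0$-linear in $\phi$, so it lies in $\cI_0$ for $\phi\in C_2\cI_0$. For $\phi=es$ with $e\in C_1$ and $s\in\cI_1$, it equals $\rho(s)f\,\rho(e)g-\rho(e)f\,\rho(s)g$. This completes the proof.
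\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}
(a) In an untwisted system $\partial Q=0$. Since $\partial$ preserves order, $\kappa\partial+\partial\kappa=0$. If the system is non-negative, then $\partial b_\alpha=0$ whenever $i_\alpha=2$, and hence $\partial\kappa b_\alpha=0$. So the generators $\kappa b_\alpha$ of $\cI$ lie in $\cI_0$, $\cI_1$ or $\cI_2\cap\ker\partial$.

Conversely, $L=\cI_0\oplus\cI_1\oplus(\cI_2\cap\ker\partial)$ is a sub-dgla of $C$. If it generates $\cI$, apply Theorem~\ref{thm:main}(a) to the inclusion.

(b) Let $M=SU(2)$. Fix an invariant inner product $(\cdot,\cdot)$ on $\mathfrak{su}(2)$, with orthonormal basis $x_a$. Let $\mathfrak d=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, with this form on the first summand and its negative on the second. Write $x^\ell,x^r$ for the left- and right-invariant vector fields. Then $E=M\times\mathfrak d$ is an exact Courant algebroid, with anchor $(x,y)\mapsto x^\ell-y^r$ and with the Lie bracket of $\mathfrak d$ on constant sections \cite{ABM,LBM}.

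The trivial connection identifies $C$ with $\wedge\mathfrak d\otimes\Gamma(S\,TM)$. Vector fields have degree $2$, commute with $\mathfrak d$, and satisfy $\{X,f\}=Xf$ and $\{X,Y\}=[X,Y]$. For dual bases $\xi_k,\xi^k$ of $\mathfrak d$,
\[
\theta\in\sum_k\xi^k\rho(\xi_k)+\wedge^3\mathfrak d,\qquad\partial f=\sum_k(\rho(\xi_k)f)\,\xi^k .
\]
Let $\cI$ be the ideal generated by $\mathfrak X(M)$. It is closed under the bracket, and $\partial X=\sum_k\xi^k[\rho(\xi_k),X]\in\cI$. So $\cI$ is a reduction ideal, with $\cI_0=\cI_1=0$ and $C_\red=\wedge\mathfrak d$. It describes the smooth coisotropic reduction of $E$, along the foliation with the single leaf $M$, to $\mathfrak d$ over a point.

For $u\in\mathfrak{su}(2)$,
\[
\SP{\{u^\ell,\partial f\},\partial g}=\sum_a(u^\ell x_a^\ell f)(x_a^\ell g)-\sum_a(u^\ell x_a^rf)(x_a^rg).
\]
The fields $u^\ell$ and $x_a^r$ commute, and $x_a^r=x_a^\ell$ at the identity. The value at the identity is therefore
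\[
\sum_a([u,x_a]^\ell f)(x_a^\ell g)=\bigl([u,\operatorname{grad}g],\operatorname{grad}f\bigr).
\]
This is nonzero for suitable $u,f,g$, whereas the right side of \eqref{eq:obstr} is zero. By Proposition~\ref{prop:obstr}, $\cI$ has no non-negative BFV system.

(c) Apply Propositions~\ref{prop:exist} and~\ref{prop:coh} to a full resolution, which exists by Lemma~\ref{lem:tate}. As before, $\epsilon$ is a Poisson morphism in ghost number $0$ and $\epsilon\Theta=\theta$.\qed

\begin{example}[Reductions without a given action]
The coisotropic reduction of \cite{GGGR} starts from a submanifold $Z\subseteq M$, which we take to be closed, an isotropic subbundle $K\subseteq E|_Z$, a foliation $F\subseteq TZ$ containing $\rho(K)$, and a flat $F$-connection on $K^\perp/K$. Its ideal is generated in degrees at most $2$. The space $\cI_1$ consists of the sections that restrict to $K$, and the symbol map identifies $\cI_2/(C_1\cI_1+C_2\cI_0)$ with $\Gamma(F)$.

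The symbol of $\partial s$ is $\rho(s)$. So if $F=\rho(K)$, then $\cI$ is generated by $\cI_0$, $\cI_1$ and $\partial\cI_1$, and Theorem~\ref{thm:range}(a) provides a model. This covers Zambon's reduction of exact Courant algebroids \cite{Zambon} along closed submanifolds.\fin
\end{example}

\begin{remark}
The computation in part (b) applies on any neighbourhood of the identity, so ghosts valued in nontrivial vector bundles do not remove the obstruction. It does rely on the condition $\epsilon\Theta=\theta$, which says that the model extends the given Courant algebroid, as in \cite{BC}. We do not claim that \eqref{eq:obstr} is sufficient, and we leave open the characterization of the ideals with a twisted model.\fin
\end{remark}

\end{document}
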